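\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{\bf Weyl-invariant Einstein-Cartan gravity:\\
a QCD axion protected by the\\ smallness of the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the pseudoscalar of Weyl-invariant Einstein-Cartan gravity can
solve the strong CP problem with a residual angle that is independent of the
Lorentz gauge couplings. The two auxiliary fields of the theory form one
complex scalar. If matter takes its scales from the modulus of this field, and
feels a constant phase only through the QCD angle, the topological charge
density of the vacuum is proportional to the observed cosmological constant.
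This relation is exact in the matter couplings. With gravity treated
classically, it bounds the displacement of the axion from its QCD minimum by
$10^{-42}$ for every bare angle. We give two realizations. The first contains
only the Standard Model, the graviton and the axion. The second has additional
heavy fields and a polynomial action, and its gravitational pseudoscalar enters
the phase of a quark mass already at tree level.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

The Einstein-Cartan (EC) formulation describes gravity as a gauge theory, like
the interactions of the Standard Model (SM). Karananas, Shaposhnikov and
Zell~\cite{KSZ} observed that its minimal Weyl-invariant version propagates a
single pseudoscalar besides the graviton, and proposed this particle as the QCD
axion. Their gravitational action has two dimensionless couplings. The first,
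$f$, sets the tree-level cosmological constant. The second, $\tilde f$, gives
the pseudoscalar the mass $\tilde f M_P/(4\sqrt3)$.

The proposal faces two obstacles. One is this mass, which pulls the field away
from the CP-conserving point. For a decay constant $f_a\sim M_P$ one has to
require $\tilde f\lesssim10^{-43}$, whereas the cancellation of the SM vacuum
energy suggests $f\sim10^{-32}$~\cite{KSZ}. A separate smallness condition on
$\tilde f$ is also needed in the later non-compact axion
scenario~\cite{KSZnc}. The other obstacle is the coupling to QCD. The same
authors have since shown that the derivative interaction used in~\cite{KSZ}
cannot relax the $\theta$-angle~\cite{KSZ25}. They suggested that a suitable
coupling arises from the evanescent operators of a Weyl-invariant
regularization. These operators contain arbitrary functions of the
pseudoscalar, however, and in general they also contribute to its potential.

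In this paper we remove the first obstacle, and we give a model that removes
both. The gravitational action of~\cite{KSZ} is left as it is. We combine its
auxiliary fields into a complex scalar $\Sigma=|\Sigma|e^{i\alpha}$, and we
require that matter feel a constant $\alpha$ only through
$\bar\theta=\theta_0+N\alpha$. We then find that in every maximally symmetric
vacuum the QCD topological charge density obeys
\begin{equation}
\label{eq:main}
N\langle Q\rangle=2\rho_\Lambda\tan\alpha \ ,
\end{equation}
where $\rho_\Lambda$ is the \emph{total} vacuum energy density. For $N\geq3$
and any $\theta_0$, the ground state therefore has $|\bar\theta|<10^{-42}$.
Neither $f$ nor $\tilde f$ enters this bound. \emph{The tuning of the
cosmological constant also cancels the gravitational mass of the axion.} At
equal values of the couplings, the force that displaces the axion is some $55$
orders of magnitude weaker than in~\cite{KSZ,KSZnc}.

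Our first realization has exactly the particle content of~\cite{KSZ}. As
in~\cite{KSZnc}, its coupling to QCD is a non-polynomial operator with a free
coefficient. The second has a polynomial action and meets all the criteria laid
down in~\cite{KSZ}. There $N$ is fixed by the charges of heavy fields, and no
evanescent operator is needed to couple the pseudoscalar to QCD. To our
knowledge it is the first such model in this framework.

Two qualifications should be made at once. We do not explain the value of
$\rho_\Lambda$. Moreover, eq.~\eqref{eq:main} includes all quantum effects of
matter but none of gravity. We estimate gravitational loops by power counting.
They exceed the above bound, but stay far below the experimental limit
$|\bar\theta|\lesssim10^{-10}$~\cite{Abel}.

Several earlier ideas enter the construction. The relaxation of $\bar\theta$ is
that of Peccei and Quinn (PQ)~\cite{PQ}. It is known that a PQ symmetry broken
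only by couplings to curvature gives the axion a mass proportional to the
Hubble rate~\cite{TY,BKP,Berbig}. In those works the axion and its
symmetry-breaking coupling are added to gravity. Our point is that the quadratic
EC action, including its apparent mass term, already has this form. For the
polynomial model we borrow the heavy quark of KSVZ~\cite{KSVZ} and the
clockwork chain of~\cite{clock}. Among other gravitational axions,
Ref.~\cite{HHM} couples torsion to Chern-Simons currents, but does not arrive at
a viable QCD axion. Reference~\cite{KS} uses the dilaton of a global scale
symmetry, with a logarithmic coupling to $Q$, in place of the pseudoscalar of
the Weyl-invariant theory.

We define the theory in Section~\ref{sec:theory} and eliminate torsion in
Section~\ref{sec:metric}. Section~\ref{sec:CP} derives eq.~\eqref{eq:main},
finds the ground state, and shows that our choice of matter scale is forced.
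The polynomial model is the subject of Section~\ref{sec:poly}.
Section~\ref{sec:grav} treats gravitational loops, the fifth force and
inflation, and Section~\ref{sec:concl} contains our conclusions. The heavy
spectrum is worked out in Appendix~\ref{app:spectrum}.

\textbf{Conventions}. We follow~\cite{KSZ}, with a mostly-plus metric. A ring
marks torsion-free quantities. In terms of the vector $v_\mu$, pseudovector
$a_\mu$ and reduced tensor $\tau_{\mu\nu\rho}$ of torsion, the scalar and Holst
curvatures are
\begin{equation}
\label{eq:decomp}
\begin{aligned}
R&=\mathring R+2\mathring\nabla_\mu v^\mu-\frac23v_\mu v^\mu
+\frac1{24}a_\mu a^\mu+\mathcal O(\tau^2)\ ,\\
\tilde R&=-\mathring\nabla_\mu a^\mu+\frac23a_\mu v^\mu+\mathcal O(\tau^2)\ .
\end{aligned}
\end{equation}
Under a Weyl transformation, $g_{\mu\nu}\to e^{2\omega}g_{\mu\nu}$ and
$v_\mu\to v_\mu+3\partial_\mu\omega$, both are multiplied by $e^{-2\omega}$. We
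write $Q=g_3^2\,G^b_{\mu\nu}\tilde G^{b\,\mu\nu}/32\pi^2$, and we include the
phase of the SM quark mass determinant in $\theta_0\in(-\pi,\pi]$. The Higgs
doublet is $H$ and the Hubble rate is $\mathcal H$. Numerically,
$M_P=2.4\times10^{18}\GeV$ and $\rho_\Lambda=2.5\times10^{-47}\GeV^4$. The
topological susceptibility is $\chi_t=(75.5\,\mathrm{MeV})^4$~\cite{precisely}.

\section{The minimal scenario: a complex auxiliary field and its coupling to
matter}
\label{sec:theory}

The theory of~\cite{KSZ} is selected by three criteria:
\begin{enumerate}
\item The gravitational action is no more than quadratic in curvature and
torsion.
\item Weyl transformations are a symmetry.
\item There are no ghosts or other pathological modes.
\end{enumerate}
Its gravitational part can be written as an absolute square,\footnote{A term
$R\tilde R$ that keeps the quadratic form positive amounts to replacing $R$ by
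$R+\gamma\tilde R$ in $Z$. This changes the kinetic function $K$ found below.
It affects neither the potential nor eq.~\eqref{eq:main}, because $\tilde R$
vanishes in the vacuum.}
\begin{equation}
\label{eq:Sgr}
S_{\rm gr}=\int\diff^4x\sqrt g\left[\frac{R^2}{f^2}
+\frac{\tilde R^2}{\tilde f^2}\right]=\int\diff^4x\sqrt g\,|Z|^2\ ,\qquad
Z=\frac Rf+i\frac{\tilde R}{\tilde f}\ ,
\end{equation}
with $f,\tilde f>0$. One complex auxiliary field makes it linear in curvature:
\begin{equation}
\label{eq:Saux}
S_{\rm gr}=\int\diff^4x\sqrt g\left[2\re(\Sigma^*Z)-|\Sigma|^2\right]\ ,\qquad
\Sigma=|\Sigma|e^{i\alpha}\ .
\end{equation}
In the variables of~\cite{KSZ}, $2\Sigma=f\chi^2+i\tilde fM_P^2\phi$. The
modulus of $\Sigma$ transforms like $R$, and its phase is Weyl invariant.

Notice that the potential in~\eqref{eq:Saux} does not depend on $\alpha$, for
any $f$ and $\tilde f$. The phase appears only multiplied by curvature. Whether
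this property survives depends on how matter is coupled. In a Weyl-invariant
quantum theory every mass, including the subtraction scale, must be supplied by
a field~\cite{ETG,SZ}. The symmetry does not say which one~\cite{KSZ25,Shap},
since $|\Sigma|F(\alpha)$ transforms as a squared mass for any function $F$.

We remove this ambiguity by a fourth criterion. Let $\Gamma_{\rm m}$ be the
effective action obtained by integrating out all matter at fixed tetrad,
connection and $\Sigma$.
\begin{enumerate}
\setcounter{enumi}{3}
\item A constant rotation of $\Sigma$ acts on matter only as a shift of the QCD
angle. That is, for some $N>0$ and up to gravitational total derivatives,
\begin{equation}
\label{eq:crit}
\Gamma_{\rm m}[e^{ic}\Sigma;\theta_0]=\Gamma_{\rm m}[\Sigma;\theta_0+Nc]\ .
\end{equation}
\end{enumerate}
This is a PQ symmetry of the matter sector alone. The first term
of~\eqref{eq:Saux} does not respect it.

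The simplest matter action with this property is
\begin{equation}
\label{eq:Sm}
S_{\rm m}=S_{\rm SM}+\int\diff^4x\sqrt g\left[2\kappa|\Sigma|H^\dagger H
+(\theta_0+N\alpha)Q\right]\ .
\end{equation}
It is to be added to~\eqref{eq:Saux} and dimensionally regularized with the
subtraction scale $|\Sigma|^{1/2}$. Here $S_{\rm SM}$ is the Weyl-invariant SM
action of~\cite{KSZ}, including the nonminimal couplings of the Higgs field and
the fermions to curvature and torsion. The term with $\kappa$ parametrizes the
Higgs mass. The last term is an interaction of the kind considered
in~\cite{KSZ25,KSZnc}. Both are Weyl invariant, and neither contains a
derivative of $\Sigma$.

Renormalization of the matter fields preserves~\eqref{eq:crit}. To see this, use
the Weyl symmetry to make $|\Sigma|$ constant. Then~\eqref{eq:Sm} is an ordinary
renormalizable gauge theory in an external geometry, in which $\alpha$ appears
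only as a local $\theta$-parameter. Since $Q$ is a total derivative, the
divergences depend on $\alpha$ only through its derivatives. The bare action,
counterterms included, thus depends on a constant $\alpha$ only through
$\theta_0+N\alpha$, and so does $\Gamma_{\rm m}$. As usual in effective gravity,
we treat the induced four-derivative terms as perturbations.

\section{Metric form of the theory}
\label{sec:metric}

We fix the Weyl gauge by $|\Sigma|=\mu^2={\rm const}$ and define
\begin{equation}
M^2=\frac{4\mu^2}{f}\ ,\qquad r=\frac{\tilde f}{2f}\ .
\end{equation}
The action~\eqref{eq:Saux} becomes
\begin{equation}
\label{eq:SJ}
S_{\rm gr}=\int\diff^4x\sqrt g\left[\frac{M^2}{2}\cos\alpha\,R
+\frac{M^2}{4r}\sin\alpha\,\tilde R-\mu^4\right]\ .
\end{equation}
The mass parameters of matter are constant in this gauge, so we call it the
matter frame and quote physical quantities in it. Gravity is attractive for
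$|\alpha|<\pi/2$, which is the range we consider, and the Planck mass in the
vacuum is
\begin{equation}
M_P^2=M^2\cos\alpha\ .
\end{equation}

To display the spectrum, we pass to the Einstein frame by the Weyl
transformation $g_{\mu\nu}\mapsto g_{\mu\nu}/\cos\alpha$. The Lagrangian turns
into $M^2(R/2+\phi\tilde R)-\mu^4/\cos^2\alpha$, with $\phi=\tan\alpha/(4r)$.
The tensor $\tau$ appears only quadratically, and its equation is solved by
$\tau=0$. Inserting~\eqref{eq:decomp} and integrating by parts, we obtain
\begin{equation}
\mathcal L_{\rm gr}=M^2\left[\frac{\mathring R}{2}-\frac{v_\mu v^\mu}{3}
+\frac{a_\mu a^\mu}{48}+\frac{2\phi}{3}a_\mu v^\mu
+a^\mu\partial_\mu\phi\right]-\frac{\mu^4}{\cos^2\alpha}\ .
\end{equation}
The remaining torsion equations give $v_\mu=\phi a_\mu$ and
$a_\mu=-24\,\partial_\mu\phi/(1+16\phi^2)$. On this solution the torsion terms
add up to $-12M^2(\partial\phi)^2/(1+16\phi^2)$, as in~\cite{KSZ}.

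We now include matter. By~\eqref{eq:crit}, its flat-space vacuum energy in the
matter frame has the form
\begin{equation}
\rho_{\rm m}+E(\bar\theta)\ ,\qquad\bar\theta=\theta_0+N\alpha\ ,
\end{equation}
where $\rho_{\rm m}$ is constant and $E\geq0$ is $2\pi$-periodic, with $E(0)=0$.
We measure $\bar\theta$ from the minimum of $E$, which in QCD is the
CP-conserving point~\cite{VW}.\footnote{Weak CP violation moves this minimum by
an amount far below the experimental limit~\cite{GR}. The effect is common to
all axions, and we absorb it into $\theta_0$.} The matter energy enters the
action exactly as $\mu^4$ does. In the Einstein frame we therefore have
\begin{equation}
\label{eq:SE}
S=\int\diff^4x\sqrt g\left[\frac{M^2}{2}\mathring R
-\frac{K(\alpha)}{2}(\partial\alpha)^2-V(\alpha)\right]\ ,
\end{equation}
with
\begin{align}
\label{eq:K}
K(\alpha)&=\frac{3M^2}{2\cos^2\alpha\,(r^2\cos^2\alpha+\sin^2\alpha)}\ ,\\
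\label{eq:V}
V(\alpha)&=\frac{\rho+E(\theta_0+N\alpha)}{\cos^2\alpha}\ ,\qquad
\rho=\mu^4+\rho_{\rm m}\ .
\end{align}
Since $K>0$, the theory describes the graviton and one healthy scalar. Matter
of mass $m$ also corrects the two-derivative terms. For moderate nonminimal
couplings the relative corrections are of order $m^2/M_P^2$ and $m^2/f_a^2$, and
we neglect them.

Without matter, $V=\mu^4(1+\tan^2\alpha)=f^2M^4/16+\tilde f^2M^4\phi^2/4$. These
are the cosmological constant and the mass term of~\cite{KSZ}. In our variables
they have a common coefficient, and criterion 4 ensures that matter renormalizes
them together. Omitting $E$, the mass at $\alpha=0$ is
\begin{equation}
\label{eq:mgrav}
m_{a,\rm grav}^2=\frac{2\rho}{K(0)}=\frac{\tilde f^2}{f^2}\,\mathcal H^2\ ,
\qquad\mathcal H^2=\frac{\rho}{3M^2}\ .
\end{equation}

For the model~\eqref{eq:Sm} with Higgs self-interaction
$\lambda(H^\dagger H)^2$, the tree-level vacuum energy of matter is
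$\rho_{\rm m}=-\kappa^2\mu^4/\lambda=-m_h^2v_{\rm EW}^2/8\simeq
-1.2\times10^8\GeV^4$. A small $\rho$ then requires
$\kappa\simeq\sqrt\lambda$. For $|\alpha|\ll1$ this gives
\begin{equation}
\label{eq:fvalue}
f\simeq\frac{\sqrt2\,m_hv_{\rm EW}}{M_P^2}\simeq7\times10^{-33}\ ,
\end{equation}
in agreement with the estimate of~\cite{KSZ}. Similar relations between the
electroweak scale and an $R^2$ coupling appear in~\cite{Oda,Shtanov}.

\section{Strong CP without a separate tuning}
\label{sec:CP}

We first derive eq.~\eqref{eq:main}, working in the matter frame and without a
derivative expansion. By Noether's argument, the local form of~\eqref{eq:crit}
is
\begin{equation}
\frac1{\sqrt g}\frac{\delta\Gamma_{\rm m}}{\delta\alpha}
=N\langle Q\rangle+\mathring\nabla_\mu\langle J^\mu\rangle\ ,
\end{equation}
up to a multiple of the gravitational Pontryagin density. The gauge-invariant
current $J^\mu$ collects all derivative couplings of $\alpha$.
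Adding the variation of~\eqref{eq:SJ}, we find the equation of motion
\begin{equation}
\label{eq:eom}
N\langle Q\rangle+\mathring\nabla_\mu\langle J^\mu\rangle
=\frac{M^2}{2}\sin\alpha\,R-\frac{M^2}{4r}\cos\alpha\,\tilde R\ .
\end{equation}

A maximally symmetric state admits no nonzero invariant vector or rank-three
tensor. Hence $\langle J^\mu\rangle$ and torsion vanish, and so does the
Pontryagin density. Equation~\eqref{eq:decomp} then gives $\tilde R=0$ and
$R=12\mathcal H^2$. With $\rho_\Lambda=3M_P^2\mathcal H^2$, we arrive at
\begin{equation}
\label{eq:identity}
N\langle Q\rangle=6M^2\mathcal H^2\sin\alpha=2\rho_\Lambda\tan\alpha\ .
\end{equation}
We have not expanded in any matter coupling, so the result covers
nonperturbative QCD and all heavy thresholds that respect criterion 4. The
derivative couplings have dropped out, in agreement with~\cite{KSZ25}.

A small $\langle Q\rangle$ is not yet sufficient, because it also occurs near
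$\bar\theta=\pi$. We must show that a stable vacuum exists and lies near
$\bar\theta=0$. At the observed curvature the potential~\eqref{eq:V} is adequate
for this purpose. Its stationarity condition,
\begin{equation}
\label{eq:stat}
NE'(\bar\theta)+2\left[\rho+E(\bar\theta)\right]\tan\alpha=0\ ,
\end{equation}
reproduces~\eqref{eq:identity}, with $\langle Q\rangle=-E'$ and
$\rho_\Lambda=\rho+E$.

Let $\rho>0$ and $N\geq3$. The point $\alpha_0=-\theta_0/N$ lies in the allowed
range and has $E=0$. Since $V$ is continuous and diverges at
$\alpha=\pm\pi/2$, it has a global minimum $\alpha_*$, and
\begin{equation}
\frac{\rho+E(\bar\theta_*)}{\cos^2\alpha_*}\leq\frac{\rho}{\cos^2\alpha_0}\ .
\end{equation}
Using first $E\geq0$ and then $\cos^2\alpha_*\leq1$, we deduce
\begin{equation}
\label{eq:bounds}
|\alpha_*|\leq|\alpha_0|\leq\frac\pi N\ ,\qquad
E(\bar\theta_*)\leq\rho\tan^2\alpha_0\leq3\rho_\Lambda\ .
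\end{equation}
The only input needed from QCD is that $E$ has a single zero per period, near
which $E\simeq\chi_t\bar\theta^2/2$, and is of order $\chi_t$ away from it. For
example, leading-order chiral perturbation theory gives~\cite{precisely}
\begin{equation}
E=m_\pi^2f_\pi^2\left[1-\sqrt{1-\frac{4m_um_d}{(m_u+m_d)^2}
\sin^2\frac{\bar\theta}{2}}\,\right]\geq2\chi_t\sin^2\frac{\bar\theta}{2}\ .
\end{equation}
As $\rho_\Lambda/\chi_t=7.7\times10^{-43}$, the second bound
in~\eqref{eq:bounds} places $\bar\theta_*$ within $3\times10^{-21}$ of a zero of
$E$. We may therefore set $E'=\chi_t\bar\theta$ in~\eqref{eq:stat}, with
$\bar\theta$ understood modulo $2\pi$. Together with the first bound
in~\eqref{eq:bounds}, this yields
\begin{equation}
\label{eq:result}
|\bar\theta_*|=\frac{2\rho_\Lambda}{N\chi_t}|\tan\alpha_*|
\leq\frac{2\rho_\Lambda}{N\chi_t}\tan\frac\pi N<10^{-42}\ .
\end{equation}
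\emph{Once the cosmological constant has its observed value, the ground state
solves the strong CP problem for every $\theta_0$, every $N\geq3$ and every
$\tilde f$.}

The excitation around this state is an ordinary QCD axion. Its squared mass in
the matter frame is $V''\cos\alpha/K$. Up to a term proportional to
$\mathcal H^2$ this equals $\chi_t/f_a^2$, where
\begin{equation}
\label{eq:fa}
f_a^2=\frac{K(\alpha_*)\cos\alpha_*}{N^2}\ ,\qquad
f_a\simeq\sqrt{\frac32}\,\frac{M_P}{rN}\quad\text{for}\quad N,\,rN\gg1\ .
\end{equation}
The free ratio $r$ thus determines the decay constant, but not the residual
angle.

Let us compare this with other ways of coupling matter. If all squared matter
scales are proportional to $|\Sigma|F(\alpha)$, with a smooth $F>0$, the
potential becomes
\begin{equation}
\label{eq:VF}
V_F=\frac{\mu^4+F^2(\alpha)\left[\rho_{\rm m}+E(\bar\theta)\right]}
{\cos^2\alpha}\ .
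\end{equation}
References~\cite{KSZ,KSZnc} take the matter scales to be constant in the
Einstein frame, which is the choice $F=\cos\alpha$. For small $\alpha$, the
right-hand side of~\eqref{eq:identity} then contains
$\mu^4\simeq|\rho_{\rm m}|$ in place of $\rho_\Lambda$, and
\begin{equation}
\label{eq:old}
\bar\theta\simeq\frac{2\mu^4\theta_0}{N^2\chi_t}
=\frac{\tilde f^2M_P^2f_a^2}{48\chi_t}\,\theta_0\qquad(F=\cos\alpha)\ ,
\end{equation}
as long as this is small. For $\theta_0\sim1$ one recovers the condition
$\tilde f\lesssim10^{-43}M_P/f_a$. Our result is smaller than~\eqref{eq:old} by
the factor $\rho_\Lambda/|\rho_{\rm m}|\simeq2\times10^{-55}$. Take, for
instance, $f$ from~\eqref{eq:fvalue}, $\tilde f=2f$ and $f_a=10^{12}\GeV$. Then
\eqref{eq:old} gives no suppression at all, whereas~\eqref{eq:result} gives
$|\bar\theta|<10^{-54}$.

No other $F$ has this property. Suppose that for each $\theta_0$ in an interval,
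$\rho_{\rm m}$ can be adjusted so that $\bar\theta=0$ is a Minkowski vacuum. The
conditions $V_F=V_F'=0$ at $\alpha_0=-\theta_0/N$ read
\begin{equation}
F^2(\alpha_0)\,\rho_{\rm m}=-\mu^4\ ,\qquad
F(\alpha_0)F'(\alpha_0)\,\rho_{\rm m}=0\ .
\end{equation}
The first shows that $\rho_{\rm m}\neq0$, and the second then gives
$F'(\alpha_0)=0$. Hence $F$ is constant over the corresponding range of
$\alpha$. \emph{Within the family~\eqref{eq:VF}, the scale $|\Sigma|$ is the
only one for which tuning the cosmological constant also removes the
displacement of the axion.}

\section{Adding heavy fields: a polynomial theory}
\label{sec:poly}

The operators added in~\eqref{eq:Sm} are not polynomial in $\Sigma$. With SM
fields alone, a tree-level coupling to $\bar\theta$ must be of this kind. A
polynomial Weyl-invariant Lagrangian contains only terms of dimension four. The
operators that determine $\bar\theta$, namely $Q$ and the Yukawa interactions,
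already have this dimension and cannot be multiplied by curvature or torsion.

Additional scalars $\Phi$ open another route. Their nonminimal couplings to $R$
and $\tilde R$ define a complex quadratic form $B(\Phi)$, and with a quartic
potential $V_4$ we have
\begin{equation}
\label{eq:Lpoly}
|Z|^2+2\re(Z^*B)-V_4\quad\longleftrightarrow\quad
2\re(\Sigma^*Z)-U\ ,\qquad U=|\Sigma-B|^2+V_4\ .
\end{equation}
The two forms agree on the solution $\Sigma=Z+B$ of the auxiliary equation. In a
Minkowski vacuum $Z=0$, so $\Sigma=B(\Phi)$ and $\Phi$ is a stationary point of
$V_4$. The gravitational phase can therefore follow a flat direction of $V_4$ at
no cost in energy. We arrange for a quark mass to rotate along this direction.

We introduce complex singlets $\Phi_0,\ldots,\Phi_n$ and one vector-like quark
$\psi$, all with Weyl-invariant kinetic terms. For the singlets these are built
from $(\partial_\mu+v_\mu/3)\Phi_k$. The quark has the Yukawa interaction
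$y\Phi_n\bar\psi_L\psi_R+{\rm h.c.}$, so that in the usual convention
$\bar\theta=\theta_0+\arg\Phi_n$. We drop the operators $|\Sigma|H^\dagger H$
and $\alpha Q$ of~\eqref{eq:Sm}, and take
\begin{align}
B&=\kappa_0\Phi_0^2\ ,\\
V_4&=\delta\,|\Phi_0|^4+\sum_{k=1}^n\lambda_k\,W(\Phi_{k-1},3\Phi_k)
+\lambda\left(H^\dagger H-\eta|\Phi_n|^2\right)^2\ ,\\
W(x,z)&=3|x|^4+|z|^4-4\re(z^*x^3)\ ,
\end{align}
with positive $\kappa_0,\lambda_k,\lambda,\eta$. The left-hand side
of~\eqref{eq:Lpoly} is then polynomial, Weyl invariant and quadratic in
curvature. Its purely gravitational part is~\eqref{eq:Sgr}.

Consider first $\delta=0$. The inequality between arithmetic and geometric means
gives $3|x|^4+|z|^4\geq4|x|^3|z|$. Thus $W\geq0$, and for $x\neq0$ it vanishes
precisely when $|z|=|x|$ and $\arg z=3\arg x$. It follows that $U\geq0$. At
fixed $\Sigma=\mu^2e^{i\alpha}$, its zeros are
\begin{equation}
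\label{eq:vac}
\Phi_k=\pm u_k\,e^{i3^k\alpha/2}\ ,\qquad
u_k=\frac{\mu}{3^k\sqrt{\kappa_0}}\ ,\qquad H^\dagger H=\eta u_n^2\ ,
\end{equation}
with a common sign for all $k$. On the upper branch,
\begin{equation}
\bar\theta=\theta_0+N\alpha\ ,\qquad N=\frac{3^n}{2}\ .
\end{equation}
The lower branch differs only by $\theta_0\to\theta_0+\pi$. The gravitational
field has entered the phase of a quark mass, so the objection of~\cite{KSZ25} to
derivative couplings does not apply.

Next we check criterion 4. The matter action, which includes $|\Sigma|^2-U$, is
classically invariant under
\begin{equation}
\label{eq:U1}
\Sigma\to e^{ic}\Sigma\ ,\qquad\Phi_k\to e^{i3^kc/2}\Phi_k\ ,\qquad
\psi_R\to e^{-iNc}\psi_R\ .
\end{equation}
The anomaly of the last rotation produces the shift in~\eqref{eq:crit}. With the
subtraction scale $|\Sigma|^{1/2}$, matter loops require only counterterms that
respect~\eqref{eq:U1}. In particular, they do not generate $\re\,\Phi_0^4$ or
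$\re(\Sigma\Phi_0^2)$.

Appendix~\ref{app:spectrum} shows that all singlet fluctuations
around~\eqref{eq:vac} are massive at fixed $\Sigma$. The minimum therefore
persists for small $\delta$ and under perturbative corrections. Its energy is
$\rho=\delta u_0^4+\ldots$, so $\delta$ can be used to tune the cosmological
constant. For $n\geq2$, Section~\ref{sec:CP} now applies on either branch.
\emph{The polynomial theory obeys the identity~\eqref{eq:identity} and the
bound~\eqref{eq:result}.}

The light particle is the gravitational one. Along the valley~\eqref{eq:vac},
the singlet phases add
\begin{equation}
\Delta K=\sum_{k=0}^n2u_k^2\left(\frac{3^k}{2}\right)^2=\frac{n+1}{2}\,u_0^2
\end{equation}
to the kinetic coefficient of $\alpha$. For $r\sim1$ and $u_0\ll M_P$, this is
negligible next to the torsion contribution~\eqref{eq:K}. The kinetic mixing is
then small as well, and there are no ghosts. Without gravity, the singlets would
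produce a visible axion with a decay constant of order $\sqrt n\,u_n$. The term
$|\Sigma-B|^2$ contains the troublesome mass term of~\cite{KSZ}, but here it
makes that visible axion heavy and leaves the gravitational one light.

As an example, take $n=14$ and $r=1$. Choose the couplings as in the appendix,
with the singlet mass scale $m=2\kappa_0u_0$ and $u_n$ both equal to $3$~TeV.
Then
\begin{equation}
\label{eq:bench}
u_0\simeq1.4\times10^{10}\GeV\ ,\qquad
\tilde f=2f\simeq3\times10^{-23}\ ,\qquad
f_a\simeq1.2\times10^{12}\GeV\ ,
\end{equation}
and $\Delta K/K\simeq2\times10^{-16}$. The singlet masses lie between $0.3$ and
$7$~TeV. Below the heavy states, only the SM, the graviton and the axion remain.
This value of $\tilde f$ is $14$ orders of magnitude above the limit that
\eqref{eq:old} would impose at the same $f_a$. As in induced gravity, the
nonminimal coupling of $\Phi_0$ is large, $2\kappa_0/f=M^2/(2u_0^2)$. It
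appears in the auxiliary form of~\eqref{eq:Lpoly} only through the small
coupling $\kappa_0$.

\section{Gravitational loops, the fifth force and inflation}
\label{sec:grav}

Gravity breaks the symmetry~\eqref{eq:crit}, and we now examine three
consequences. For simplicity we take $r\sim1$, $N\gg1$ and moderate nonminimal
couplings of the SM fields.

The first consequence is a loop correction to~\eqref{eq:identity}. What follows
is a power-counting estimate in dimensional regularization, the scheme also used
in~\cite{KSZ25}. Let $m$ be the largest matter mass, with $u_n\sim m$ in the
polynomial model. At order $1/M^2$, a vacuum diagram contains one propagator of
the metric, of torsion or of $\alpha$. Each end of it supplies at most one power
of $N$, where $u_0=2Nu_n$ counts as one such power. The correction to the
matter-frame energy at $\bar\theta=0$ is thus at most of the form
\begin{equation}
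\Delta E\sim\frac{m^6}{16\pi^2M^2}
\left[N^2c_2(\alpha)+Nc_1(\alpha)+c_0(\alpha)\right]\ ,
\end{equation}
with smooth functions $c_i$ of order one. CP makes $c_2$ even, apart from
negligible CKM effects. Since $|\alpha_*|\leq\pi/N$, the derivative of the
bracket is of order $N$. The shift $\Delta E'/(N\chi_t)$ of the angle is then
\begin{equation}
\label{eq:loops}
|\Delta\bar\theta|\lesssim\frac{m^6}{16\pi^2M_P^2\chi_t}
\sim10^{-21}\left(\frac{m}{m_t}\right)^6\ .
\end{equation}
This is negligible in the minimal model. For~\eqref{eq:bench} it is of order
$10^{-14}$, up to multiplicity factors. The estimate favors new masses below
roughly $10$~TeV. Like~\cite{KSZ25}, we must assume that nonperturbative gravity
does not produce a larger potential.

The second consequence is a scalar force of range $1/m_a$. In the Einstein
frame all masses scale as $(\cos\alpha)^{-1/2}$. A body of mass $m_b$ therefore
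couples to the canonical axion with strength $m_b\tan\alpha_*/(2\sqrt K)$.
Relative to Newtonian gravity, the force has the strength
\begin{equation}
\frac{M^2\tan^2\alpha_*}{2K(\alpha_*)}
=\frac{\sin^2\alpha_*}{3}\left(r^2\cos^2\alpha_*+\sin^2\alpha_*\right)
\leq\frac{\pi^2\max(1,r^2)}{3N^2}\ .
\end{equation}
For $r=1$ and $N\geq10^6$ this is below $4\times10^{-12}$, well under the
limits from tests of the inverse-square law~\cite{Adelberger}. For $N$ of order
one and generic $\theta_0$, the force would be comparable to gravity. A
realistic model thus needs a large $N$, although~\eqref{eq:result} does not. For
$r\sim1$ the same is required in any case to obtain $f_a\ll M_P$.

The third consequence is welcome. Suppose inflation is driven by a sector that
obeys criterion 4 and does not source torsion. When the QCD potential is
negligible, $\alpha=0$ is a solution. Expanding~\eqref{eq:SJ} around it and
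eliminating torsion, we find
\begin{equation}
\left(\mathring\Box-\frac{r^2}{3}\mathring R\right)\alpha=0\ .
\end{equation}
In de Sitter space this is the mass~\eqref{eq:mgrav}. For $\tilde f/f>3/2$ it
exceeds $3\mathcal H/2$, and superhorizon modes fall off as
$e^{-3\mathcal N/2}$ with the number $\mathcal N$ of e-folds. Axion isocurvature
perturbations on observable scales are then erased, by the mechanism
of~\cite{TY,Berbig}. The field is also driven to $\alpha=0$, within half a QCD
period of the ground state. This avoids the many metastable minima of $V$ at
larger $|\alpha|$.

\section{Conclusions and Discussion}
\label{sec:concl}

We have shown that the gravitational pseudoscalar of Weyl-invariant EC gravity
can be the QCD axion without a separate tuning of its mass. The tree-level mass
and the cosmological constant come from the single term $|\Sigma|^2$. When
matter takes its scales from $|\Sigma|$, they remain tied together to all orders
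in the matter couplings, and the residual angle is proportional to the observed
vacuum energy. The condition $\tilde f\lesssim10^{-43}M_P/f_a$ disappears. We
realized this mechanism with the particle content of~\cite{KSZ}, and also in a
polynomial theory whose coupling to QCD follows from the tree-level action.

Some questions remain open. Criterion 4 is stable under matter loops, but we
have not derived it from a gauge principle. The cosmological constant is still
tuned, and the small value of $f$ is an input. Gravitational loops have only been
estimated, and we have not studied reheating or the relic abundance.

Finally, the mechanism can be told apart from the scenarios
of~\cite{KSZnc,KS}. These need a sizable non-QCD tilt to remove domain walls,
and so they predict strong CP violation not far below the present limit. Here
the tilt is large during inflation and negligible today. Unless nonperturbative
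gravity intervenes, the minimal model leaves no strong CP phase within reach of
planned electric dipole moment experiments.

\appendix

\section{Diagonalization of the singlet sector}
\label{app:spectrum}

We expand $U$ around the upper branch of~\eqref{eq:vac}, at fixed $\Sigma$ and
$\delta=0$. Canonical real fields are defined by
\begin{equation}
\Phi_k=e^{i3^k\alpha/2}\left(u_k+\frac{x_k+ip_k}{\sqrt2}\right)\ .
\end{equation}
For $|z|=|x|e^s$ and $\arg z-3\arg x=\vartheta$, we have
\begin{equation}
W=|x|^4\left(3+e^{4s}-4e^s\cos\vartheta\right)
=|x|^4\left(6s^2+2\vartheta^2+\ldots\right)\ .
\end{equation}
On the $k$-th link, to first order,
\begin{equation}
s=\frac{3x_k-x_{k-1}}{\sqrt2\,u_{k-1}}\ ,\qquad
\vartheta=\frac{3(p_k-p_{k-1})}{\sqrt2\,u_{k-1}}\ .
\end{equation}
Apart from the Higgs term, the quadratic part of $U$ is therefore
\begin{equation}
U_2=2\kappa_0^2u_0^2\left(x_0^2+p_0^2\right)+\sum_{k=1}^n\lambda_ku_{k-1}^2
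\left[3(3x_k-x_{k-1})^2+9(p_k-p_{k-1})^2\right]\ .
\end{equation}
This vanishes only if all $x_k$ and $p_k$ do. The Higgs term adds one more
square, which fixes the radial Higgs mode. The physical mass matrix is thus
positive definite.

A convenient choice is $\lambda_k=2\cdot9^{k-2}\kappa_0^2$. With
$m=2\kappa_0u_0$, it gives
\begin{equation}
U_2=\frac{m^2}{2}\left[p_0^2+\sum_{k=1}^n(p_k-p_{k-1})^2
+x_0^2+3\sum_{k=1}^n\left(x_k-\frac{x_{k-1}}{3}\right)^2\right]\ .
\end{equation}
The largest singlet self-coupling is that of $|\Phi_n|^4$, equal to
$m^2/(2u_n^2)$.

The pseudoscalars form a chain with one fixed end, $p_{-1}=0$, and one free end,
$p_{n+1}=p_n$. Its modes are $p_k\propto\sin[(k+1)q_j]$, with masses
\begin{equation}
m_j=2m\sin\frac{q_j}{2}\ ,\qquad q_j=\frac{(2j+1)\pi}{2n+3}\ ,\qquad
j=0,\ldots,n\ .
\end{equation}
For $n=14$ the lightest has $m_0\simeq0.1\,m$. For the scalars, let $T$ be the
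shift $(Tx)_k=x_{k-1}$ with $(Tx)_0=0$, so that $\|T\|\leq1$. Their quadratic
form lies between $\|(1-T/3)x\|^2$ and $3\|(1-T/3)x\|^2$. Neglecting the small
mixing with the Higgs boson, the scalar masses therefore lie between $2m/3$ and
$4m/\sqrt3$.

\end{document}
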